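\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newcommand{\sat}{\mathrm{sat}}

\begin{document}

\title{Exact Dwell-Time and Average Dwell-Time Conditions for Input-to-State Stability under Delay-Dependent Impulses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines which impulse times guarantee input-to-state stability (ISS) of time-delay systems with delay-dependent impulses under the Lyapunov--Krasovskii hypotheses of Liu and Zhang. It is shown that all systems satisfying these hypotheses are ISS if and only if the step response of one scalar system is bounded. This yields necessary and sufficient minimum and maximum dwell-time conditions for all values of the parameters. For destabilizing impulses, the exact average dwell-time threshold is also found. The worst impulses come in bursts, so that, in contrast with the delay-free case, the minimum and average thresholds can differ. Both can be smaller than the known bounds by an arbitrarily large factor, and ISS is no longer guaranteed at the thresholds themselves. For a prescribed chatter bound, the best delay-independent average and reverse average dwell-time thresholds are obtained as well. Two examples illustrate the results.
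\end{abstract}

\section{Introduction}

\IEEEPARstart{I}{mpulsive} systems describe processes whose continuous evolution is interrupted by jumps of the state. When a jump is computed from sampled or transmitted data, it depends on past states. Its effect then depends on what happened during the whole delay interval, including the other jumps in that interval.

Input-to-state stability (ISS) \cite{Sontag} was studied for delay-free impulsive systems in \cite{HLT}, using the average dwell-time (ADT) notion of \cite{HM}. Delays in the continuous dynamics were treated in \cite{CZ09,LLX,DKMN}, and delays in the impulses in \cite{CZ11,LZS}. Liu and Zhang \cite{LZ} obtained ISS criteria with both kinds of delay. Suppose that a Lyapunov functional decays at rate $\mu>0$, and that a jump takes its function part to at most $\rho_1\geq1$ times its present value plus $\rho_2$ times its supremum over the last $r$ time units. Their main theorem gives ISS when the impulses are at least $\delta$ apart and
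\begin{equation}\label{old}
\rho_1+\rho_2e^{\mu r}<e^{\mu\delta}.
\end{equation}
The same bound was used for integral ISS in \cite{Z}. Zhang and Braverman \cite{ZB} showed that, for asymptotic stability without inputs, $\delta$ in \eqref{old} may be an average dwell time. These papers also treat $\rho_1<1$, and they contain the strongest results we know under these hypotheses. Their conditions are sufficient ones. Sharper dwell-time bounds and ADT conditions for ISS are both proposed as problems in \cite{LZ}.

Our objective is to find the exact conditions. For the minimum dwell time, \eqref{old} has to be replaced by
\[
\rho_1+\rho_2e^{\mu\min\{r,\delta\}}<e^{\mu\delta}.
\]
The main contribution concerns the average dwell time, where the answer has a different form. For $\rho_1+\rho_2>1$, put $G_j=\rho_1^je^{-\mu r}+\rho_2\sum_{i=0}^{j-1}\rho_1^i$, and let $N^*$ be the zero of the piecewise linear interpolant of $j\mapsto\ln G_j$. Then an average dwell time $\tau$ guarantees ISS for every chatter bound if and only if $\tau>r/N^*$. We solve both problems for $\rho_1<1$ too. Throughout, necessity refers to the family of all systems satisfying the hypotheses: when a condition fails, we construct a member of the family that is not ISS.

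Section \ref{Sec2} formulates the problem. Section \ref{Sec3} states and proves the criteria and compares them with earlier ones. Section \ref{Sec4} gives two examples, and Section \ref{Sec5} describes what remains open.

\section{Preliminaries}\label{Sec2}

We use the setting of \cite{LZ}, with initial time $t_0=0$. Write $\mathbb{R}^+=[0,\infty)$ and $a^+=\max\{a,0\}$. Fix $r>0$, and let $\mathcal{PC}$ be the space of piecewise right continuous maps $[-r,0]\to\mathbb{R}^n$, with supremum norm $\|\cdot\|_r$. Put $x_t(s)=x(t+s)$ for $s\in[-r,0]$, and let $x_{t^-}$ be $x_t$ with its value at $s=0$ replaced by $x(t^-)$. Consider
\begin{equation}\label{sys}
\begin{cases}
\dot x(t)=f(t,x_t,w(t)), & t\neq t_k,\\
x(t)=x(t^-)+I_k(t,x_{t^-},w(t^-)), & t=t_k,\ k\in\mathbb{N},\\
x_0=\varphi\in\mathcal{PC},
\end{cases}
\end{equation}
where $0<t_1<t_2<\cdots$, $t_k\to\infty$, the input $w$ is piecewise right continuous, and $f(t,0,0)=I_k(t,0,0)=0$. For each input, $f$ is assumed to be piecewise right continuous along piecewise right continuous functions, bounded on bounded sets, and locally Lipschitz in its second argument. Maximal solutions then exist and are unique, and bounded ones are global \cite{BL}.

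\begin{definition}
System \eqref{sys} is uniformly ISS over a class $\ell$ of impulse sequences if there are $\beta\in\mathcal{KL}$ and $\gamma\in\mathcal{K}_\infty$ such that, for every sequence in $\ell$ and all $\varphi$ and $w$, the solution is global and
\[
\|x(t)\|\leq\beta(\|\varphi\|_r,t)+\gamma\Big(\sup_{s\in[0,t]}\|w(s)\|\Big),\qquad t\geq0.
\]
\end{definition}

The Lyapunov candidate is $V(t,\phi)=V_1(t,\phi(0))+V_2(t,\phi)$. For every piecewise right continuous $x$, the function $V_1(t,x(t))$, $t\geq-r$, is required to be piecewise right continuous and to be continuous wherever $x$ is, and $V_2(t,x_t)$, $t\geq0$, is required to be continuous. These are the classes $\nu_0$ and $\nu_0^*$ of \cite{LZ}. Given $\mu\in\mathbb{R}$, $\rho_1,\rho_2\geq0$ and $\kappa\in[0,\infty]$, the hypotheses are that, for some $\alpha_1,\alpha_2,\alpha_3,\chi\in\mathcal{K}_\infty$ and all values of the arguments,
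\begin{itemize}
\item[(i)] $\alpha_1(\|x\|)\leq V_1(t,x)\leq\alpha_2(\|x\|)$ and $0\leq V_2(t,\phi)\leq\alpha_3(\|\phi\|_r)$;
\item[(ii)] $\mathrm{D}^+V(t,\phi)\leq-\mu V(t,\phi)+\chi(\|w(t)\|)$;
\item[(iii)] $V_1(t,\phi(0)+I_k(t,\phi,\omega))\leq\rho_1V_1(t,\phi(0))+\rho_2\sup_{s\in[-r,0]}V_1(t+s,\phi(s))+\chi(\|\omega\|)$;
\item[(iv)] $V_2(t,\phi)\leq\kappa\sup_{s\in[-r,0]}V_1(t+s,\phi(s))$.
\end{itemize}
Here $\mathrm{D}^+$ is the upper right Dini derivative along the continuous dynamics. The value $\kappa=\infty$ means that (iv) is not imposed.

\begin{definition}
Given $(\mu,\rho_1,\rho_2,\kappa,r)$, a class $\ell$ is \emph{safe} if every system \eqref{sys} satisfying (i)--(iv) is uniformly ISS over $\ell$.
\end{definition}

The classes $\ell_{\inf}(\delta)$ and $\ell_{\sup}(\delta)$ are defined by $t_k-t_{k-1}\geq\delta$ and by $t_k-t_{k-1}\leq\delta$ for all $k$, respectively, and $\ell_{\rm all}=\ell_{\inf}(0)$. Let $N(s,t)$ count the impulses in $(s,t]$. For $\tau>0$, define the surplus and the deficit
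\[
b(t)=\sup_{0\leq s\leq t}\Big\{N(s,t)-\frac{t-s}{\tau}\Big\},\qquad
d(t)=\sup_{0\leq s\leq t}\Big\{\frac{t-s}{\tau}-N(s,t)\Big\},
\]
with $b=d=0$ for $t<0$. For a chatter bound $N_0\geq1$, the ADT class $\ell_{\rm avg}(\tau,N_0)$ is defined by $b\leq N_0$, and the reverse ADT class $\ell_{\rm rev}(\tau,N_0)$ by $d\leq N_0$. Between impulses, $b$ decreases at rate $1/\tau$ until it reaches zero, and $d$ increases at rate $1/\tau$. At impulses, $b(t_k)=b(t_k^-)+1$ and $d(t_k)=(d(t_k^-)-1)^+$.

We say that $\ell$ \emph{allows splicing} if, for any countably many members of $\ell$ and any $H_i>0$, there are $\theta_i\geq0$ and one member of $\ell$ which agrees on each $(\theta_i,\theta_i+H_i]$ with the $i$th given member translated by $\theta_i$. A class consisting of one sequence has this property, and so do all the classes above. To see this, prolong each piece so that it ends with an impulse, and concatenate the pieces. For $\ell_{\rm avg}$, separate them by pauses of length $N_0\tau$, which reset $b$ to zero. For $\ell_{\rm rev}$, separate them by $\lceil N_0\rceil$ impulses with spacing $\tau/\lceil N_0\rceil$, which reset $d$ to zero.

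Finally, we introduce a scalar comparison system, following the classical method of \cite{LBS}. For $q,S\geq0$, set
\begin{equation}\label{F}
F(q,S)=\rho_1q+\rho_2S+(1-\rho_1)^+\min\{q,\kappa S\},\qquad \rho_*=F(1,1),
\end{equation}
where the minimum is $q$ if $\kappa=\infty$. The map $F$ is nondecreasing in each variable, globally Lipschitz, and positively homogeneous of degree one. With $u^\#(t)=\sup_{s\in[t-r,t)}u(s)$ and a constant $a\geq0$, consider
\begin{equation}\label{comp}
\dot u(t)=-\mu u(t)+a\quad(t\neq t_k),\qquad u(t_k)=F\big(u(t_k^-),u^\#(t_k)\big)+a.
\end{equation}
A subsolution (supersolution) is a nonnegative piecewise right continuous function, continuous on each $[t_k,t_{k+1})$, that satisfies \eqref{comp} with $\mathrm{D}^+u$ in place of $\dot u$ and with $\leq$ ($\geq$) in place of equality. By induction on $k$, a subsolution lying below a supersolution on $[-r,0]$ stays below it. We denote by $Y$ the solution with $a=1$ and by $y$ the solution with $a=0$, both equal to $1$ on $[-r,0]$.

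\section{Necessary and Sufficient Conditions for ISS}\label{Sec3}

We first reduce the problem to \eqref{comp} and show that nothing is lost in the reduction. The subsequent theorems evaluate this test for the particular classes.

\begin{theorem}\label{th1}
Let $K$ be the supremum of $Y(t)$ over all $t\geq0$ and all sequences in $\ell$.
\begin{itemize}
\item[(a)] If $K<\infty$, then $\ell$ is safe. Moreover, there is $\lambda>0$ such that, for all sequences in $\ell$, we have $y(t)\leq Ke^{-\lambda t}$, and (i)--(iv) imply
\begin{equation}\label{est}
\alpha_1(\|x(t)\|)\leq K(\alpha_2+\alpha_3)(\|\varphi\|_r)e^{-\lambda t}+K\chi\Big(\sup_{s\in[0,t]}\|w(s)\|\Big).
\end{equation}
\item[(b)] If $K=\infty$ and $\ell$ allows splicing, then $\ell$ is not safe. In fact, some scalar system satisfying (i)--(iv) has an unbounded solution for $w\equiv1$ and some sequence in $\ell$.
\end{itemize}
\end{theorem}

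\begin{proof}
(a) Fix a solution $x$ and a time $t^*\geq0$ in its interval of existence. Put $A=(\alpha_2+\alpha_3)(\|\varphi\|_r)$ and $a=\chi(\sup_{[0,t^*]}\|w\|)$. Let $v_1(t)=V_1(t,x(t))$, let $v_2(t)=V_2(t,x_t)$ for $t\geq0$ and $v_2(t)=0$ for $t<0$, and let $v=v_1+v_2$. Then $v\leq A$ on $[-r,0]$.

Applying the continuity requirements on $V_1$ and $V_2$ to the function that equals $x$ before $t_k$ and $x(t_k^-)$ afterwards gives $v_1(t_k^-)=V_1(t_k,x(t_k^-))$ and $v_2(t_k)=v_2(t_k^-)=V_2(t_k,x_{t_k^-})$. Hence (iii) and (iv) yield, for $t_k\leq t^*$,
\[
v(t_k)\leq\rho_1v(t_k^-)+(1-\rho_1)v_2(t_k)+\rho_2v^\#(t_k)+a,\qquad
0\leq v_2(t_k)\leq\min\{v(t_k^-),\kappa v^\#(t_k)\}.
\]
Together with (ii), this shows that $v$ is a subsolution of \eqref{comp} up to $t^*$.

Choose $\lambda>0$ with $\lambda K\leq1$ and $e^{\lambda r}(1-1/K)\leq1$, and set $Z(t)=Y(t)(Ae^{-\lambda t}+a)$. Between impulses,
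\[
\dot Z=-\mu Z+a+Ae^{-\lambda t}(1-\lambda Y)\geq-\mu Z+a.
\]
At an impulse, monotonicity and homogeneity give
\[
F\big(Z(t_k^-),Z^\#(t_k)\big)+a\leq\big(Ae^{\lambda r}e^{-\lambda t_k}+a\big)\big(Y(t_k)-1\big)+a\leq Z(t_k).
\]
So $Z$ is a supersolution, and $v(t^*)\leq Z(t^*)$. This proves \eqref{est}, and with it global existence. Uniform ISS follows from $\alpha_1^{-1}(p+q)\leq\alpha_1^{-1}(2p)+\alpha_1^{-1}(2q)$. The same supersolution with $A=1$ and $a=0$ bounds $y$.

(b) Choose sequences in $\ell$ whose responses $Y^i$ satisfy $Y^i(H_i)\to\infty$, and splice them. The response $Y$ to the resulting sequence is everywhere at least $m_0=1/\max\{1,\mu\}$. Since $m_0\leq1$, comparison from time $\theta_i$ gives $Y(\theta_i+H_i)\geq m_0Y^i(H_i)$. Thus $Y$ is unbounded.

We now construct a system with a solution along which $V=Y$. The idea is to move part of $V$ into $V_2$ just before each impulse, where the jump cannot reduce it, and to return it just afterwards. We may assume $\kappa\leq1$, because replacing a larger $\kappa$ by $1$ strengthens (iv) and does not change $F(q,S)$ for $q\leq S$.

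Choose a non-impulse time $s_k\in(t_k-r,t_k)$ and a number $z_k$, with $z_k=0$ if $\rho_1\geq1$ or $\kappa=0$, and $0<z_k<\min\{Y(t_k^-),\kappa Y(s_k)\}$ otherwise. By right continuity, $Y(s_k)$ can be taken arbitrarily close to $Y^\#(t_k)$. By \eqref{F}, we can therefore arrange that
\begin{equation}\label{ck}
c_k:=Y(t_k)-z_k-\rho_1\big(Y(t_k^-)-z_k\big)-\rho_2Y(s_k)\in[1,2].
\end{equation}
For $h_k\in(0,r/2)$, put $J_k^-=[t_k-h_k,t_k)$, $J_k^+=[t_k,t_k+h_k)$ and $J_k=J_k^-\cup J_k^+$. Let
\[
z(t)=z_ke^{-\mu(t-t_k)}\big(1-|t-t_k|/h_k\big)\quad\text{on }J_k,
\]
and $z=0$ elsewhere. Since $s_i\to\infty$, the $h_k$ can be chosen so small that the $J_k$ are disjoint subsets of $(0,\infty)$ containing no $s_i$, and
\[
s_k>t_k+h_k-r,\qquad z_ke^{|\mu|h_k}\leq\kappa Y(s_k),\qquad \varepsilon_k:=\inf_{J_k^-}(Y-z)>0.
\]
Let $\sat(\xi)=\max\{-1,\min\{1,\xi\}\}$. For $t\in J_k$, the quantities
\[
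P_k=\frac{z_k|x(s_k)|}{h_kY(s_k)}e^{-\mu(t-t_k)},\qquad
Q_k=\int_{t_k-h_k}^{\min\{t,t_k\}}\big|\sat(x(s)/\varepsilon_k)\big|\,\mathrm{d}s
\]
are functionals of $(t,x_t)$. Take $V_1=|x|$, and define
\[
(V_2,R)=\begin{cases}
\big(P_kQ_k,\ -P_k\,\sat(x(t)/\varepsilon_k)\big), & t\in J_k^-,\\
\big(P_kQ_k(t_k+h_k-t)/h_k,\ P_kQ_k/h_k\big), & t\in J_k^+,\\
(0,0), & \text{otherwise}.
\end{cases}
\]
The system is
\[
f=-\mu x(t)+R+w(t),\qquad I_k(t,\phi,\omega)=(\rho_1-1)\phi(0)+\rho_2\phi(s_k-t_k)+c_k\omega.
\]
It meets the standing assumptions. Along every piecewise right continuous $x$, the functional $V_2$ is continuous, and $0\leq V_2\leq\kappa|x(s_k)|$ on $J_k$ because $Q_k\leq h_k$. So (i) and (iv) hold, and (iii) holds with $\chi(s)=2s$. On $J_k^-$,
\[
\mathrm{D}^+|x|\leq-\mu|x|-|R|+|w|,\qquad \mathrm{D}^+V_2=-\mu V_2+|R|,
\]
also when $x(t)=0$, since then $R=0$. On $J_k^+$, the same relations hold with both signs of $|R|$ reversed. This proves (ii).

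Finally, $x=Y-z$ is the solution for $\varphi\equiv1$ and $w\equiv1$. Indeed, for this function $x(s_k)=Y(s_k)$, and $\sat(x/\varepsilon_k)=1$ on $J_k^-$. Hence $V_2=z$ and $\dot z=-\mu z-R$, which gives the differential equation, while \eqref{ck} gives the jumps. Since $Y(t)=x(t)+V_2\leq2\|x_t\|_r$, the solution is unbounded.
\end{proof}

The second result settles the three classes considered in \cite{LZ}.

\begin{theorem}\label{th2}
\begin{itemize}
\item[(a)] For $\delta\geq0$, the class $\ell_{\inf}(\delta)$ is safe if and only if
\begin{equation}\label{dwell}
\mu>0\quad\text{and}\quad F\big(1,e^{\mu\min\{r,\delta\}}\big)<e^{\mu\delta}.
\end{equation}
In particular, $\ell_{\rm all}$ is safe if and only if $\mu>0$ and $\rho_*<1$.
\item[(b)] For $\delta>0$, the class $\ell_{\sup}(\delta)$ is safe if and only if $\rho_*<\min\{1,e^{\mu\delta}\}$.
\end{itemize}
\end{theorem}

\begin{proof}
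We apply Theorem \ref{th1}.

(a) If $\mu\leq0$, then $Y(t)\geq1+t$ on $[0,t_1)$, and $t_1$ can be arbitrarily large. Let $\mu>0$. By homogeneity, \eqref{dwell} says that
\[
\theta:=F\big(e^{-\mu\delta},e^{-\mu(\delta-r)^+}\big)<1.
\]
Assume this. Set $Z=C+1/\mu$ on $[-r,0]$ and $Z(t)=Ce^{-\mu(t-t_k)}+1/\mu$ on $[t_k,t_{k+1})$. Then
\[
Z(t_k^-)\leq Ce^{-\mu\delta}+1/\mu,\qquad Z^\#(t_k)\leq Ce^{-\mu(\delta-r)^+}+1/\mu.
\]
Since $F$ is Lipschitz, $F(Z(t_k^-),Z^\#(t_k))+1\leq\theta C+C'$, where $C'$ is independent of $C$ and of the sequence. For large $C$, the function $Z$ is thus a supersolution with $a=1$ lying above $Y$, and $K<\infty$.

If $\theta\geq1$ and $\delta>0$, the sequence $t_k=k\delta$ gives $Y(t_k)\geq\theta Y(t_{k-1})+1$, so $K=\infty$. If $\delta=0$ and $\theta=\rho_*\geq1$, the sequence $t_k=kh$ gives $Y(t_k)\geq e^{-\mu h}Y(t_{k-1})+1$. Hence $K\geq1/(1-e^{-\mu h})$ for all small $h>0$, and again $K=\infty$.

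(b) For $\mu>0$, the arguments given for $\ell_{\rm all}$ apply. Let $\mu\leq0$. If $\rho_*e^{-\mu\delta}\geq1$, then $t_k=k\delta$ gives $Y(t_k)\geq Y(t_{k-1})+1$. Otherwise, choose $c>-\mu$ with $\rho_*e^{c\delta}<1$, and set $Z=C$ on $[-r,0]$ and $Z(t)=Ce^{c(t-t_k)}$ on $[t_k,t_{k+1})$. This is a bounded supersolution above $Y$ as soon as $(c+\mu)C\geq1$ and $\rho_*e^{c\delta}C+1\leq C$.
\end{proof}

\begin{remark}\label{rem1}
Theorems 1 and 2 of \cite{LZ} require $\rho<e^{\mu\delta}$, where $\rho=\rho_1+\rho_2e^{\mu r}$ if $\rho_1\geq1$, and $\rho=\rho_1+[\rho_2+(1-\rho_1)\kappa]e^{\mu r}$ if $\rho_1<1$. This implies \eqref{dwell}, since $F(1,e^{\mu r})\leq\rho$. For $\rho_1\geq1$, the improvement is strict exactly when
\begin{equation}\label{strict}
\rho_2>0\quad\text{and}\quad\rho_1e^{-\mu r}+\rho_2<1,
\end{equation}
and \eqref{dwell} then reads $\delta>\mu^{-1}\ln(\rho_1/(1-\rho_2))$. That sufficiently small delayed impulses preserve exponential stability whatever their delay was already shown, under different hypotheses, in \cite{CZ11}.

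The sufficient conditions for $\ell_{\sup}(\delta)$ and $\ell_{\rm all}$ are those of \cite[Theorems 3 and 4]{LZ}; what is new there is their necessity. The case $\mu=0$ admitted in \cite[Theorem 4]{LZ} must be excluded, as the system $\dot x=w$, $x(t_k)=0$ with $t_k=k^2$ shows.
\end{remark}

We next turn to the average dwell time. If $\mu\leq0$, long pauses make every ADT class unsafe. If $\mu>0$ and $\rho_*<1$, every class is safe. So let $\mu>0$ and $\rho_*\geq1$. Define
\[
g(q)=F(q,\max\{1,q\}),\qquad G_j(T)=g^j(e^{-\mu T}),\qquad M=\inf\{j\geq0:G_j(r)\geq1\},
\]
where $g^j$ is the $j$th iterate of $g$. We call $(T,j)$ a \emph{burst}. It stands for a pause of length $T\leq r$ followed by $j$ almost simultaneous impulses, and $G_j(T)$ is its gain. Note that $g$ is nondecreasing, $g(q)/q$ is nonincreasing, and $g(q)\geq\rho_*q$, with equality for $q\geq1$. In particular, $M<\infty$ if $\rho_*>1$.

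If $M=\infty$, set $\tau^*=0$. Otherwise, let $\mathcal{T}$ consist of $0$, $r$ and, when $\rho_1<1$ and $\kappa<1$, those $T\in(0,r)$ for which $e^{-\mu T}+i\rho_2=\kappa$ with some integer $i\geq0$. This set is finite. Let $\mathcal{B}=(\mathcal{T}\times\{0,\dots,M\})\setminus\{(0,0)\}$, and set
\begin{equation}\label{tau}
\tau^*=\max\frac{L'T-LT'}{L'j-Lj'},
\end{equation}
where the maximum is over all $(T,j),(T',j')\in\mathcal{B}$ with
\[
L:=\ln G_j(T)<0\leq L':=\ln G_{j'}(T').
\]
The denominator is positive, since $L'\geq0$ forces $j'\geq1$. The quotient is the mean time per impulse when the two bursts are mixed so that their gains cancel.

\begin{theorem}\label{th3}
Let $\mu>0$ and $\rho_*\geq1$.
\begin{itemize}
\item[(a)] If $\tau>\tau^*$, then $\ell_{\rm avg}(\tau,N_0)$ is safe for every $N_0\geq1$.
\item[(b)] If $0<\tau\leq\tau^*$, then $\ell_{\rm avg}(\tau,N_0)$ is not safe for any $N_0\geq2M$.
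\item[(c)] Suppose that $M<\infty$, and that $\rho_1\geq1$ or $\kappa\notin(0,1)$. Then
\begin{equation}\label{closed}
\tau^*=\frac{r}{N^*},\qquad N^*=M-1+\frac{-\ln G_{M-1}(r)}{\ln G_M(r)-\ln G_{M-1}(r)}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1: Bursts are the worst case.} We claim that, if constants $\sigma$ and $\eta$ satisfy
\begin{equation}\label{burst}
G_j(T)\leq e^{\sigma j-\eta T}\quad\text{for all }T\in[0,r]\text{ and all integers }j\geq0,
\end{equation}
then, for every impulse sequence,
\begin{equation}\label{all}
y(t)\leq e^{\sigma N(0,t)-\eta t},\qquad t\geq0.
\end{equation}
Taking $j=0$ in \eqref{burst} shows that $\eta\leq\mu$. Define
\[
\Psi_0(q,S)=q,\qquad \Psi_{j+1}(q,S)=\Psi_j\big(F(q,\max\{q,S\}),S\big).
\]
These maps are continuous, nondecreasing and positively homogeneous, and $G_j(T)=\Psi_j(e^{-\mu T},1)$. In the spirit of the norms used for the joint spectral radius \cite{RS}, we take a weighted supremum over possible futures, here restricted to one burst:
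\begin{equation}\label{W}
W(t)=\sup\Big\{e^{\eta h-\sigma j}\,\Psi_j\big(e^{-\mu h}y(t),y(s)\big):\ j\geq0,\ h\geq0,\ t+h-r\leq s\leq t\Big\}.
\end{equation}
We have $y\leq W$, and $W(0)\leq1$ by \eqref{burst}.

Suppose that $(t,t']$ contains no impulse, and consider the term of $W(t')$ with indices $(j,h,s)$. If $s\leq t$, it equals $e^{-\eta(t'-t)}$ times the term of $W(t)$ with indices $(j,h+t'-t,s)$. If $s>t$, it equals
\[
e^{\eta h-\sigma j}y(s)G_j(t'+h-s)\leq e^{-\eta(t'-s)}y(s)\leq e^{-\eta(t'-t)}y(t).
\]
Therefore
\begin{equation}\label{flow}
W(t')\leq e^{-\eta(t'-t)}W(t).
\end{equation}

Now consider an impulse. Put $q=y(t_k^-)$, $S=y^\#(t_k)\geq q$, $p=y(t_k)=\Psi_1(q,S)$ and $B=e^{-\eta(t_k-t_{k-1})}W(t_{k-1})$. Letting $t'\uparrow t_k$ in \eqref{flow}, term by term, gives
\begin{equation}\label{pre}
e^{\eta h-\sigma j}\Psi_j\big(e^{-\mu h}q,y(s)\big)\leq B\quad\text{whenever }t_k+h-r\leq s<t_k.
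\end{equation}
Taking $h=0$ and the supremum over $s$, we also get $e^{-\sigma j}\Psi_j(q,S)\leq B$ for all $j$. There are three cases for the term of $W(t_k)$ with indices $(j,h,s)$.
\begin{itemize}
\item If $s<t_k$ and $y(s)\geq e^{-\mu h}S$, then $e^{-\mu h}p\leq\Psi_1(e^{-\mu h}q,y(s))$. By \eqref{pre}, the term is at most
\[
e^{\eta h-\sigma j}\Psi_{j+1}\big(e^{-\mu h}q,y(s)\big)\leq e^\sigma B.
\]
\item If $s<t_k$ and $y(s)<e^{-\mu h}S$, the term is at most
\[
e^{(\eta-\mu)h-\sigma j}\Psi_j(p,S)\leq e^{-\sigma j}\Psi_{j+1}(q,S)\leq e^\sigma B.
\]
\item If $s=t_k$, the term equals $p\,e^{\eta h-\sigma j}G_j(h)\leq p=\Psi_1(q,S)\leq e^\sigma B$.
\end{itemize}
Thus $W(t_k)\leq e^\sigma B$. With \eqref{flow}, induction proves \eqref{all}.

\emph{Step 2: If $M<\infty$, it suffices to check \eqref{burst} on $\mathcal{B}$.} The function $\xi\mapsto\ln g(e^\xi)$ is nondecreasing. It is convex on $\mathbb{R}$ unless $\rho_1<1$ and $0<\kappa<1$. In that exceptional case it is convex on each side of $\ln\kappa$, and $g(q)=q+\rho_2$ for $q\leq\kappa$. As $g(q)\geq q$, the equality $G_i(T)=\kappa$ then forces $e^{-\mu T}+i\rho_2=\kappa$. So no $G_i(T)$ crosses $\kappa$ between consecutive points of $\mathcal{T}$.

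In all cases, it follows by composition that $\ln G_j$ is convex between consecutive points of $\mathcal{T}$. This extends \eqref{burst} from $\mathcal{B}$ to all $T\in[0,r]$ for $j\leq M$. For $j>M$, use $G_j(T)=\rho_*^{j-M}G_M(T)$ and $\rho_*=G_1(0)\leq e^\sigma$.

\emph{Step 3: Proof of (a).} Fix $\tau'\in(\tau^*,\tau)$. We first find $\eta>0$ such that \eqref{burst} holds with $\sigma=\eta\tau'$.

Let $M<\infty$. Taking $(T,j)=(r,0)$ in \eqref{tau} gives
\begin{equation}\label{pair}
\tau^*j'-T'\geq L'/\mu\quad\text{for every }(T',j')\in\mathcal{B}\text{ with }L'\geq0.
\end{equation}
So $\tau'j'-T'>0$ for these bursts, and they impose the lower bounds $\eta\geq L'/(\tau'j'-T')$. A burst with $L<0$ imposes no condition unless $T>\tau'j$, when it imposes the positive upper bound $\eta\leq-L/(T-\tau'j)$. By \eqref{tau}, $L'(T-\tau'j)\leq-L(\tau'j'-T')$, so no lower bound exceeds an upper bound. A suitable $\eta$ therefore exists by Step 2.

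Let $M=\infty$, so that $g(1)=\rho_*=1$. Then $g(q)<1$ for $q<1$. This is clear if $\rho_1>0$. If $\rho_1=0$, then $g(q)=\min\{q+\rho_2,1\}$ on $[0,1]$, and $M=\infty$ forces $\rho_2=0$. Now \eqref{burst} holds when $T\leq\tau'j$ because $G_j\leq1$, and it holds for $j=0$ if $\eta\leq\mu$. In the remaining cases, $1\leq j<r/\tau'$ and $G_j(T)\leq G_j(\tau')<1$. So every small $\eta>0$ works.

By \eqref{all}, on $\ell_{\rm avg}(\tau,N_0)$ we have
\[
y(t)\leq e^{\sigma N_0}e^{-\eta(1-\tau'/\tau)t}.
\]
Choose $H>r$ such that this bound is at most $1/2$ on $[H-r,H]$. The map $F$ is Lipschitz, and $(0,H]$ contains at most $N_0+H/\tau$ impulses. Hence the solution of \eqref{comp} with $a=1$ and constant history $A$ is at most $Ay+C$ on $[0,H]$, with $C$ independent of $A$ and of the sequence. The class is preserved when the time origin is moved forward. Consequently, $A_i=\sup_{[iH-r,iH]}Y$ satisfies $A_{i+1}\leq A_i/2+C$, and $Y\leq e^{\sigma N_0}A_i+C$ on $[iH,(i+1)H]$. Thus $K<\infty$, and Theorem \ref{th1} applies.

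\emph{Step 4: Proof of (b).} It suffices to treat $\tau=\tau^*$ and $N_0=2M$. Let $(T,j)$ and $(T',j')$ attain \eqref{tau}. Concatenate copies of these bursts, at first with exactly simultaneous impulses, by the following rule. If the sum $\Sigma$ of the logarithmic gains of the bursts already used is at most zero, use $(T',j')$ next; otherwise use $(T,j)$. Then $L<\Sigma\leq L'$ at every stage, and $(T',j')$ is used infinitely often.

Put $E=j-T/\tau^*$, $E'=j'-T'/\tau^*$ and $X(t)=N(0,t)-t/\tau^*$. Equality in \eqref{tau} means $L'E=LE'$. If $L'=0$, then $E'=0$, only $(T',j')$ is used, and $X=0$ at the end of each burst. If $L'>0$, then $c=E'/L'>0$ by \eqref{pair}, and $X=c\Sigma\in[E,E']$ at the end of each burst. In both cases, a pause of length $T'$ starts from $X\geq-T/\tau^*$, and a pause of length $T$ starts from $X>0$. Hence
\[
-(T+T')/\tau^*\leq X\leq E'.
\]
The oscillation of $X$ is thus at most $j'+T/\tau^*\leq2M$, where we used $r\leq\tau^*M$ from \eqref{pair}.

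Now insert an extra waiting time $2^{-k}$ immediately before the $k$th impulse, for every $k$. This makes the impulse times positive and distinct and only increases their mutual distances. The resulting sequence therefore belongs to $\ell_{\rm avg}(\tau^*,2M)$.

Consider a burst, say $(T,j)$, starting at time $s$ with $y(s)=A$. Its $i$th impulse occurs at $s+T+\epsilon_i$, where $\epsilon_i$ is the extra time inserted so far in this burst. Since $\rho_*\geq1$, jumps do not decrease $y$, so $y\geq Ae^{-\mu\epsilon_i}$ on $[s,s+\epsilon_i]$. Since $T\leq r$, the delay window of the $i$th impulse meets this interval, so $y^\#\geq Ae^{-\mu\epsilon_i}$ at that impulse. Induction on $i$ gives
\[
y(s+T+\epsilon_i)\geq Ae^{-\mu\epsilon_i}G_i(T).
\]
The total inserted time is $1$. Hence $y\geq e^{\Sigma-\mu}\geq e^{L-\mu}$ at the end of every burst, and $y$ does not tend to zero. By Theorem \ref{th1}(a), $K=\infty$, and by Theorem \ref{th1}(b), the class is not safe.

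\emph{Step 5: Proof of (c).} If \eqref{burst} holds with $\eta>0$, then
\begin{equation}\label{dual}
\tau^*\leq\sigma/\eta.
\end{equation}
To see this, multiply $L\leq\sigma j-\eta T$ by $L'$, multiply $L'\leq\sigma j'-\eta T'$ by $-L$, and add.

Under the assumptions of (c), $\mathcal{T}=\{0,r\}$. Put $\sigma=\ln(G_M(r)/G_{M-1}(r))$ and $\eta=\sigma N^*/r$. The sequence $\ln G_j(r)$ is concave, because $g(q)/q$ is nonincreasing and $g(q)\geq q$. It agrees with $\sigma(j-N^*)$ at $j=M-1$ and $j=M$, so it lies below this line for all $j$. Also, $\ln G_j(0)=j\ln\rho_*\leq\sigma j$. Step 2 and \eqref{dual} give $\tau^*\leq r/N^*$. The pair $(r,M-1)$, $(r,M)$ in \eqref{tau} gives equality.
\end{proof}

\begin{remark}
In the range of Theorem \ref{th3}, the criterion of \cite[Theorem 1]{ZB} gives asymptotic stability without inputs for $\tau>\mu^{-1}\ln\rho$, with $\rho$ as in Remark \ref{rem1}. Since $G_j(T)\leq\rho^je^{-\mu T}$, inequality \eqref{dual} shows that $\tau^*\leq\mu^{-1}\ln\rho$. The earlier bound charges every impulse the factor $\rho$, although the later impulses of a burst have smaller factors. For $\rho_1\geq1$, the inequality is strict under \eqref{strict}, because then $M\geq2$ and only the first increment of $\ln G_j(r)$ equals $\ln\rho$. The ratio of the two bounds can be arbitrarily large. Indeed, $\mu^{-1}\ln\rho\sim r$ as $r\to\infty$, while $\tau^*\leq r/(M-1)$, and $M$ is large when $r$ is large and $\rho_2>0$ is small. For $\rho_2=0$ and $\rho_1>1$, formula \eqref{closed} returns the threshold $\mu^{-1}\ln\rho_1$ of \cite{HLT}.
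\end{remark}

Theorem \ref{th3} fixes the delay and allows every chatter bound. The last result fixes the chatter bound and allows every delay. It also covers unstable continuous dynamics.

\begin{theorem}\label{th4}
\begin{itemize}
\item[(a)] Let $\mu>0$, $\rho_*>1$ and $N_0\in\mathbb{N}$. If some $q\in(0,1)$ satisfies
\begin{equation}\label{fixed}
g^{N_0}(q)<1\quad\text{and}\quad g(q)<e^{\mu\tau}q,
\end{equation}
then $\ell_{\rm avg}(\tau,N_0)$ is safe for every $r>0$. If some $q\in(0,1)$ satisfies both opposite strict inequalities, then it is unsafe for all large $r$.
\item[(b)] Let $\mu\leq0$, $N_0\geq1$ and $\theta=F(e^{-\mu\tau},e^{-\mu N_0\tau})$. If $\theta<1$, then $\ell_{\rm rev}(\tau,N_0)$ is safe for every $r>0$. If $\theta>1$, then it is unsafe for all large $r$.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{th1}, it suffices to find a uniformly bounded supersolution above $Y$ for each positive assertion, and a sequence with $y(t)\not\to0$ for each negative one.

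(a) Choose $\varepsilon>0$ so that $\tilde g=g+\varepsilon$ still satisfies \eqref{fixed}. Decreasing $\tau$ enlarges the class, so we may assume $\tilde g(q)=e^{\mu\tau}q$. For integers $j\geq0$ and $\xi\in[0,1]$, set $\psi(j+\xi)=\tilde g^j(qe^{\mu\tau\xi})$. Then $\psi$ is well defined, continuous and nondecreasing, with $\psi(b+1)=\tilde g(\psi(b))$ and $\psi(N_0)<1$. Also, $e^{-\mu\tau b}\psi(b)$ is nonincreasing, because $\tilde g(p)/p$ is.

Let $Z(t)=C\psi(b(t))+1/\mu$. Between impulses, $e^{\mu t}\psi(b(t))$ is nondecreasing, so $\mathrm{D}^+Z\geq-\mu Z+1$. For large $C$ we have $1\leq Z\leq C$ and, since $F$ is Lipschitz,
\[
F\big(Z(t_k^-),Z^\#(t_k)\big)+1\leq C\,g\big(\psi(b(t_k^-))\big)+C\varepsilon\leq Z(t_k).
\]
So $Z$ is the required supersolution.

For the converse, repeat periodically one gap of length $N_0\tau$, then $j$ gaps of length $\tau$, then $N_0-1$ gaps of length $\varepsilon$. This sequence has $b\leq N_0$. Let $r$ exceed the period, and let $y=A$ at the start of a period, so that $y^\#\geq A$ throughout it. Write the values of $y$ just before its first $j+1$ impulses as $Aq_0,\dots,Aq_j$. Then
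\[
q_0=e^{-\mu N_0\tau},\qquad q_{i+1}\geq e^{-\mu\tau}g(q_i)\geq\frac{g(q)}{e^{\mu\tau}q}\min\{q_i,q\}.
\]
The last fraction exceeds $1$, so $q_j\geq q$ for a large $j$ independent of $r$. Since $g^{N_0}(q)>1$, the last $N_0$ impulses raise $y$ to at least $A$ if $\varepsilon$ is small.

(b) If $\theta<1$, choose $c>-\mu$ with $\theta'=F(e^{c\tau},e^{cN_0\tau})<1$, and let $Z(t)=Ce^{c\tau d(t)}$. Then $\dot Z=cZ$ between impulses, $Z(t_k^-)\leq e^{c\tau}Z(t_k)$, and $Z^\#(t_k)\leq e^{cN_0\tau}Z(t_k)$. So $Z$ is a bounded supersolution above $Y$ once $(c+\mu)C\geq1$ and $(1-\theta')C\geq1$.

If $\theta>1$, then $\rho_*>0$. Put $N_1=\lceil N_0\rceil$ and choose $j$ with $\theta^j\rho_*^{N_1+1}\geq1$. Repeat periodically one gap of length $N_0\tau$, then $N_1$ gaps of length $\tau/N_1$, then $j$ gaps of length $\tau$. This sequence has $d\leq N_0$. Let $r$ exceed the period, and let $y=A$ at the start of a period. Then $y^\#\geq Ae^{-\mu N_0\tau}$ at each of its impulses. After the first $N_1+1$ impulses, $y\geq\rho_*^{N_1+1}A$. Each remaining gap and impulse takes a value $p$ to at least
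\[
F\big(e^{-\mu\tau}p,e^{-\mu N_0\tau}A\big)\geq\theta\min\{p,A\}.
\]
Hence the period ends with $y\geq A$.
\end{proof}

\begin{remark}
If $g^{N_0}(0)<1$ in part (a), the equation $g^{N_0}(q_*)=1$ has a unique root in $(0,1)$, and the best delay-independent threshold is $\mu^{-1}\ln(g(q_*)/q_*)$. Otherwise no $\tau$ works for all delays. For $\rho_1<1$, the condition in part (b) reads
\[
\rho_1e^{|\mu|\tau}+[\rho_2+(1-\rho_1)\kappa]e^{|\mu|N_0\tau}<1.
\]
At $N_0=1$ it is the condition of \cite[Theorem 3]{LZ}. Unlike the reverse ADT criterion of \cite{ZB}, it needs no upper bound on the number of impulses in a delay interval.
\end{remark}

\section{Examples}\label{Sec4}

In the first example, the thresholds of Theorems \ref{th2} and \ref{th3} are exact for a single time-invariant system.

\begin{example}
Consider
\[
\dot x=-x+w,\qquad x(t_k)=1.2\,x(t_k^-)+0.1\sup_{s\in[t_k-10,t_k)}|x(s)|+w(t_k^-).
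\]
\end{example}

With $V_1=|x|$ and $V_2=0$, we have $\mu=1$, $\rho_1=1.2$, $\rho_2=0.1$ and $r=10$. The criteria of \cite{LZ} and \cite{ZB} require a minimum or average dwell time above $\ln(1.2+0.1e^{10})\approx7.698$.

Theorem \ref{th2} gives $\delta>\ln(4/3)\approx0.288$. Since $G_6(10)\approx0.99313$ and $G_7(10)\approx1.29175$, we have $M=7$ and $N^*\approx6.026$, and Theorem \ref{th3} gives $\tau^*\approx1.659$. Here $Y$ is itself a solution of the system, so neither number can be lowered by choosing another Lyapunov functional. In particular, the system is ISS for equally spaced impulses with gap $0.3$, but it is not ISS for some sequence with average dwell time $1.65$. For $N_0=2$, Theorem \ref{th4} has $q_*=13/24$ and gives ISS for $\tau>\ln(18/13)\approx0.325$.

The second example has a delay in the continuous dynamics and $\rho_1<1$.

\begin{example}
With $r=\ln5$ and arbitrary $r_k\in(0,r]$, consider
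\[
\dot x(t)=-\tfrac{13}{8}x(t)+\tfrac18\sat(x(t-r))+w(t),\qquad
x(t_k)=0.5\,x(t_k^-)+0.6\,x(t_k-r_k)+w(t_k^-).
\]
\end{example}

Take $V_1=|x|$ and $V_2=\frac18\int_{-r}^0e^{s+r}|\phi(s)|\,\mathrm{d}s$. Then $\mathrm{D}^+V_2=-V_2+\frac58|x(t)|-\frac18|x(t-r)|$, so (i)--(iv) hold with $\mu=1$, $\rho_1=0.5$, $\rho_2=0.6$ and $\kappa=0.5$. With these constants, \cite{LZ} and \cite{ZB} give the bound $\ln4.75\approx1.558$, while Theorem \ref{th2} gives $\delta>\ln2.5\approx0.916$.

For Theorem \ref{th3}, we have $M=2$ and $\mathcal{T}=\{0,\ln2,\ln5\}$. At these three points, $(G_0,G_1,G_2)$ equals
\[
(1,\ 1.35,\ 1.8225),\qquad(0.5,\ 1.1,\ 1.485),\qquad(0.2,\ 0.8,\ 1.25),
\]
respectively. The maximum in \eqref{tau} is attained by the bursts $(r,1)$ and $(r,2)$. The system is therefore uniformly ISS over $\ell_{\rm avg}(\tau,N_0)$ for every $N_0$ whenever $\tau>\frac23\ln5\approx1.073$.

\section{Conclusions}\label{Sec5}

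ISS under the hypotheses of \cite{LZ} has been reduced, without loss, to boundedness of one scalar step response. This gives the exact minimum, maximum and average dwell-time conditions for all parameter values, including the boundary cases. It also gives the best delay-independent thresholds for a prescribed chatter bound.

When the delay and the chatter bound are both prescribed, Theorem \ref{th1} is still an exact test. We have not, however, evaluated it in closed form for $\ell_{\rm avg}(\tau,N_0)$ with $1<N_0<2M$, or for $\ell_{\rm rev}(\tau,N_0)$ with $N_0>1$. Exact thresholds for nonlinear decay rates and for switched systems are further topics for study.

\end{document}
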